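\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A two-variable toric $g$-polynomial]{A two-variable toric $g$-polynomial \\ and the $Z$-polynomial of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52B05, 06A07, 14M25, 55N33}
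\keywords{Polytopes, toric $g$-polynomial, $Z$-polynomial, antiprism, $\gamma$-positivity, intersection cohomology}

\begin{abstract}
The $Z$-polynomial of a convex polytope $P$ is the toric $h$-polynomial of the antiprism of $P$. This sphere need not be polytopal, and it is an open problem whether $Z_P$ is always unimodal, or even $\gamma$-positive. We attach to $P$ a polynomial $\Gamma_P(\alpha,\beta)$ which restricts to the toric $g$-polynomials of $P$ and of its polar on the two axes, and to the $\gamma$-polynomial of $Z_P$ on the diagonal. We prove that its coefficients are nonnegative outside a box determined by the degrees of the $g$-polynomials of the facets of $P$ and of its polar. In particular, $Z_P$ is $\gamma$-positive, in any dimension, if these degrees are at most two for one of the two polytopes. This applies to polytopes whose antiprism has no convex realization. The problem for arbitrary polytopes is not settled here.
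\end{abstract}

\maketitle

\section{Introduction}
We study positivity properties of the $Z$-polynomial of a convex polytope $P$. This is a sum over the faces of $P$, each face being weighted by Stanley's $g$-polynomials of the face and of its dual face. We show that the same weights define a polynomial in two variables, which splits each $\gamma$-coefficient of $Z_P$ into pieces interpolating between the toric $g$-numbers of $P$ and of its polar. We then determine the sign of many of these pieces.

\subsection{Toric $g$-polynomials and the $Z$-polynomial}
Let $P$ be a convex polytope of dimension $d$, with polar polytope $P^\circ$, and put $r=d+1$. Faces $F\preceq P$ include $\emptyset$ and $P$, and we write $\rho(F)=\dim(F)+1$. The face of $P^\circ$ dual to $F$ is denoted by $F^\vee$, so that $\rho(F^\vee)=r-\rho(F)$.

Stanley's polynomial $g_P(t)=\sum_i g_i(P)t^i$ from \cite{St} is determined by $g_\emptyset=1$, the bound $\deg g_P<r/2$ for $P\neq\emptyset$, and the identity
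\begin{equation}\label{rec}
t^{r}g_P(1/t)=\sum_{F\preceq P}g_F(t)\,(t-1)^{r-\rho(F)}.
\end{equation}
Its coefficients are nonnegative, by \cite{St} for rational polytopes and by Karu \cite{K} in general. In Proudfoot's framework \cite{Pr}, the {\it $Z$-polynomial} of $P$ is
\begin{equation}\label{Z}
Z_P(t)=\sum_{F\preceq P}t^{\rho(F)}\,g_F(1/t)\,g_{F^\vee}(t).
\end{equation}
It is palindromic of degree $r$, so there is a unique expansion
\begin{equation}\label{gam}
Z_P(t)=\sum_{k\le r/2}\gamma_k(P)\,t^k(1+t)^{r-2k}.
\end{equation}
One calls $Z_P$ {\it $\gamma$-positive} if all $\gamma_k(P)\ge 0$. This implies that $Z_P$ is unimodal.

\subsection{The positivity problem}
Ferroni and Riccardi \cite{FR} proved that $Z_P$ is the toric $h$-polynomial of the poset of intervals of the face lattice of $P$, ordered by reverse inclusion. This poset is the abstract {\it antiprism} of $P$. If it is the face lattice of a polytope, the hard Lefschetz theorem shows that $Z_P$ is unimodal. However, Dobbins \cite{D} found a $4$-polytope whose antiprism is not polytopal.

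It is not known whether $Z_P$ is unimodal, or $\gamma$-positive, for every polytope $P$; see \cite{FMV,FR} for this circle of questions. Unimodality is a case of Stanley's conjecture on toric $h$-vectors of Gorenstein$^*$ lattices \cite{St}. The $\gamma$-positivity is a non-simplicial counterpart of the property conjectured by Gal \cite{G} for flag spheres.

\subsection{Main results}
\begin{df}
Let $G_F(x,y):=x^{\rho(F)}g_F(y/x)\in\bZ[x,y]$, and set
\begin{equation}\label{B}
B_P(\lambda,u):=\sum_{F\preceq P}G_F(\lambda,u)\cdot G_{F^\vee}(1-\lambda,1-u).
\end{equation}
\end{df}

\begin{thm}\label{t1}
There is a unique polynomial $\Gamma_P(\alpha,\beta)=\sum_{a,b\ge0}g_{a,b}(P)\,\alpha^a\beta^b\in\bZ[\alpha,\beta]$ with
$$B_P(\lambda,u)=\Gamma_P\big(\lambda u,\,(1-\lambda)(1-u)\big).$$
It has the following properties:
\begin{enumerate}
\item $\Gamma_P(\alpha,0)=g_P(\alpha)$ and $\Gamma_P(0,\beta)=g_{P^\circ}(\beta)$.
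\item $\gamma_k(P)=\sum_{a+b=k}g_{a,b}(P)$.
\item $\Gamma_{P^\circ}(\alpha,\beta)=\Gamma_P(\beta,\alpha)$, and $\Gamma_{P*Q}=\Gamma_P\,\Gamma_Q$ for the join $P*Q$.
\end{enumerate}
\end{thm}

For $P\neq\emptyset$, put
$$s(P):=\max\{\deg g_F \mid F\prec P \text{ a proper face}\}.$$
By Kalai's monotonicity \cite{BM,Br}, the maximum is attained at a facet. Simplicial polytopes have $s(P)=0$, whatever the degree of $g_P$ itself.

\begin{thm}\label{t2}
Let $P$ be a nonempty polytope. If $a\ge s(P)$ and $b\ge1$, then
\begin{equation}\label{closed}
g_{a,b}(P)=\sum_{a+b\le i<r/2}\frac{r-2i}{b}\binom{i-a-1}{b-1}\binom{r-i-a-1}{b-1}\,g_i(P).
\end{equation}
Moreover, $g_{a,b}(P)\ge0$ for all $(a,b)$ outside the box
\begin{equation}\label{box}
2\le a<s(P),\qquad 2\le b<s(P^\circ).
\end{equation}
\end{thm}

\begin{cor}\label{c1}
Let $P$ be a polytope with $s(P)\le2$ or $s(P^\circ)\le2$, or a join of such polytopes. Then
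$$\gamma_k(P)\ge g_k(P)+g_k(P^\circ)\ge 0\qquad\text{for all } k\ge1.$$
In particular, $Z_P$ is $\gamma$-positive and unimodal.
\end{cor}

This is only a partial solution of the positivity problem, since we have no proof for the coefficients inside the box \eqref{box}.

Let us indicate the closest earlier results. The $B$-polynomial of Batyrev and Borisov \cite{BB} is built from the same products of $g$-polynomials as \eqref{B}, with a different specialization of the variables. For $P$ simplicial and $a=0$, formula \eqref{closed} writes the toric $g$-vector of a simple polytope as a nonnegative combination of the $g$-numbers of its polar. A result of this kind is due to Hetyei \cite{H}; see also \cite{BE}.

\subsection{Structure of the paper}
In Section \ref{sec2}, we deduce Theorem \ref{t1} from \eqref{rec} and the Euler relation.

In Section \ref{sec3}, we write $g_{a,b}(P)$ as a double residue. Moving one residue to infinity removes all faces whose $g$-polynomial has small degree, and this gives \eqref{closed}.

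In Section \ref{sec4}, we treat the coefficients $g_{a,1}(P)$ by the hard Lefschetz theorem for $P$.

In Section \ref{sec5}, we prove Theorem \ref{t2} and Corollary \ref{c1}, and give examples.

\section{The two-variable polynomial}\label{sec2}
The cancellation in the next proof is the one which makes $Z$-polynomials palindromic, cf.\ \cite{Pr}.

\begin{lem}[Symmetry]\label{sym}
$B_P(u,\lambda)=B_P(\lambda,u)$.
\end{lem}

\begin{proof}
In homogeneous form, \eqref{rec} says that for any polytope $Q$,
$$G_Q(y,x)=\sum_{E\preceq Q}G_E(x,y)\,(y-x)^{\rho(Q)-\rho(E)}.$$
We apply this to $F$ and to $F^\vee$, whose faces are the $H^\vee$ with $H\succeq F$. This gives
$$B_P(u,\lambda)=\sum_{E\preceq F\preceq H}G_E(\lambda,u)\,(u-\lambda)^{\rho(F)-\rho(E)}\,(\lambda-u)^{\rho(H)-\rho(F)}\,G_{H^\vee}(1-\lambda,1-u).$$
By the Euler relation, $\sum_{E\preceq F\preceq H}(-1)^{\rho(F)-\rho(E)}=0$ unless $E=H$. The terms with $E=H$ add up to $B_P(\lambda,u)$.
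\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The elements $\alpha=\lambda u$ and $\beta=1-(\lambda+u)+\lambda u$ freely generate the ring of symmetric polynomials in $\bZ[\lambda,u]$. So $\Gamma_P$ exists and is unique by Lemma \ref{sym}.

(1) If $Q\ne\emptyset$, then $G_Q(0,y)=0$, because $\deg g_Q<\rho(Q)$. Hence only $F=P$ contributes to \eqref{B} at $\lambda=1$, and only $F=\emptyset$ at $\lambda=0$. We get $\Gamma_P(u,0)=g_P(u)$ and $\Gamma_P(0,1-u)=g_{P^\circ}(1-u)$.

(2) Substituting $\lambda=t/(1+t)$ and $u=1/(1+t)$, we obtain
$$\Gamma_P\left(\frac{t}{(1+t)^2},\frac{t}{(1+t)^2}\right)=\frac{1}{(1+t)^r}\sum_{F\preceq P}G_F(t,1)\,G_{F^\vee}(1,t)=\frac{Z_P(t)}{(1+t)^r}.$$
Now compare with \eqref{gam}.

(3) By definition, $B_{P^\circ}(\lambda,u)=B_P(1-\lambda,1-u)$, and this substitution exchanges $\alpha$ and $\beta$. The face lattice of a join is the product of the two face lattices, and the characterization \eqref{rec} shows that $g$ is multiplicative for such products. Hence $B_{P*Q}=B_PB_Q$.
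\end{proof}

\section{Coefficients via residues}\label{sec3}
Fix integers $a,b\ge0$. For $p\in\{0,1,\infty\}$, define a linear form on $\bR[z]$ by
$$R_p(f):=\Res_{z=p}\ \frac{f(z)\,dz}{z^{a+1}(1-z)^{b+1}}.$$
We use the following elementary properties:
\begin{enumerate}
\item[(R1)] $R_0+R_1+R_\infty=0$.
\item[(R2)] $R_1(f)=0$ if $(1-z)^{b+1}$ divides $f$, and $R_\infty(f)=0$ if $\deg f\le a+b$.
\item[(R3)] $R_\infty(z^n)=-R_1(z^n)=(-1)^b\binom{n-a-1}{b}$ if $n\ge a+1$.
\end{enumerate}
We let $R_p\otimes R_q$ act on $\bR[\lambda,u]$, with $R_p$ applied to $\lambda$ and $R_q$ to $u$.

\begin{prop}\label{res}
For any polytope $P$,
\begin{equation}\label{resf}
g_{a,b}(P)=(R_1\otimes R_\infty)\big((\lambda-u)\,B_P(\lambda,u)\big).
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{res0}
g_{a,b}(P)=-(R_1\otimes R_0)\big((\lambda-u)B_P\big).
\end{equation}
Put $\mu=1-\lambda$, so that $\alpha=u(1-\mu)$ and $\beta=\mu(1-u)$. If $B_P$ is replaced by a monomial $\alpha^{a-m}\beta^{b-n}$, the right side of \eqref{res0} becomes the coefficient of $u^m\mu^n$ in the power series
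$$(1-u-\mu)\,(1-\mu)^{-m-1}(1-u)^{-n-1}.$$
This is $0$ if $m<0$ or $n<0$, and $1$ if $m=n=0$. In the remaining cases it equals
$$\binom{m+n}{m}^2\left(1-\frac{m}{m+n}-\frac{n}{m+n}\right)=0.$$
So \eqref{res0} follows by linearity.

By Lemma \ref{sym}, $(\lambda-u)B_P$ is antisymmetric, so it is killed by $R_1\otimes R_1$. Together with (R1), this turns \eqref{res0} into \eqref{resf}.
\end{proof}

For a face $F$, write $c=r-\rho(F)$. Then $(\lambda-u)B_P$ is the sum, over all triples $(F,i,j)$, of the terms
\begin{equation}\label{term}
g_i(F)\,g_j(F^\vee)\cdot(\lambda-u)\,\lambda^{\rho(F)-i}(1-\lambda)^{c-j}\,u^i(1-u)^j.
\end{equation}

\begin{lem}\label{van}
If the term \eqref{term} contributes to \eqref{resf}, then
$$c-j\le b\qquad\text{and}\qquad i+j\ge a+b.$$
If moreover $F\ne P$, then $j\le b-1$ and $i\ge a+1$.
\end{lem}

\begin{proof}
The term is divisible by $(1-\lambda)^{c-j}$ and has degree $i+j+1$ in $u$. So the first two inequalities follow from (R2). If $F\ne P$, then $F^\vee\neq\emptyset$, and $g_j(F^\vee)\ne0$ forces $2j<c$. Hence $j+1\le c-j\le b$, and $i\ge a+b-j\ge a+1$.
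\end{proof}

\begin{lem}\label{top}
For $b\ge1$, the total contribution of $F=P$ to \eqref{resf} is the right side of \eqref{closed}.
\end{lem}

\begin{proof}
Here $c=j=0$, and by Lemma \ref{van} we may assume $a+b\le i<r/2$. Put $m=i-a$ and $n=r-i-a$, so that $n>m\ge b$. By (R3), the value of $R_1\otimes R_\infty$ on $\lambda^{r-i+1}u^i-\lambda^{r-i}u^{i+1}$ is
\begin{equation*}
\begin{split}
\binom{n-1}{b}\binom{m}{b}-\binom{n}{b}\binom{m-1}{b}
&=\frac{(n-b)m-n(m-b)}{b^2}\binom{m-1}{b-1}\binom{n-1}{b-1}\\
&=\frac{r-2i}{b}\binom{m-1}{b-1}\binom{n-1}{b-1}.
\end{split}
\end{equation*}
Multiply by $g_i(P)$ and sum over $i$.
\end{proof}

\begin{cor}\label{b1}
For any nonempty polytope $P$ and any $a\ge0$,
\begin{equation}\label{b1f}
g_{a,1}(P)=\sum_{i>a}\Big((r-2i)\,g_i(P)-\sum_{F\ \mathrm{facet}}g_i(F)\Big).
\end{equation}
\end{cor}

\begin{proof}
Take $b=1$. The contribution of $P$ is given by Lemma \ref{top}. By Lemma \ref{van}, a proper face can contribute only if $j=0$, $c=1$ and $i>a$. We have $R_1(z^n(1-z))=-1$ for all $n\ge0$. So, by (R3), such a term contributes
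$$g_i(F)\big(R_\infty(z^{i+1})-R_\infty(z^i)\big)=-g_i(F).$$
This proves \eqref{b1f}.
\end{proof}

\begin{example}[Even dimension]\label{even}
Let $r=2k+1$ and $a+b=k$, with $b\ge1$. A nonempty proper face has $i+j\le k-1$, and the empty face has $i=0$. So only $F=P$ contributes to \eqref{resf}, and Lemma \ref{top} gives $g_{a,b}(P)=g_k(P)$. For $a=0$, this is the known identity $g_k(P^\circ)=g_k(P)$ for $2k$-polytopes; see \cite{BE,Br}. \qed
\end{example}

\section{An estimate from the hard Lefschetz theorem}\label{sec4}
Assume that $d\ge1$ and that $P\subset\bR^d$ has the origin in its interior. Let $\Sigma$ be the fan over the proper faces of $P$. Let $A$ be the ring of polynomial functions on $\bR^d$, with linear forms in degree one, and let $\mathfrak m$ be its maximal graded ideal. Denote by $\ell$ the strictly convex conewise linear function equal to $1$ on $\partial P$.

The minimal extension sheaf $\cL$ on $\Sigma$ is a sheaf of graded modules over the conewise polynomial functions. We recall its properties.

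\begin{thm}[\cite{BBFK,BL,K}]\label{HL}
\leavevmode
\begin{enumerate}
\item For a facet $F$ of $P$, the stalk $\cL_F$ of $\cL$ at the cone over $F$ is a free graded $A$-module, with $g_i(F)$ generators of degree $i$.
\item The $A$-module $M=\cL(\Sigma)$ is free, and $IH(\Sigma)=M/\mathfrak mM$ has Poincar\'e polynomial
$$h_P(t)=\sum_{F\prec P}g_F(t)\,(t-1)^{d-\rho(F)}.$$
\item For $i\le d/2$, the map $\ell^{d-2i}:IH^i(\Sigma)\to IH^{d-i}(\Sigma)$ is an isomorphism, and the primitive part of $IH^i(\Sigma)$ has dimension $g_i(P)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{dom}
For any polytope $P$ and any $a\ge0$, we have $g_{a,1}(P)\ge0$.
\end{prop}

\begin{proof}
If $d\le0$, then $\Gamma_P=1$, so let $d\ge1$. For each $i\le d/2$, lift a basis of the primitive part of $IH^i(\Sigma)$ to elements $v_{i,\nu}\in M$ of degree $i$. By the Lefschetz decomposition and the freeness of $M$, the elements
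$$\ell^e\,v_{i,\nu},\qquad 0\le e\le d-2i,$$
form an $A$-basis of $M$. Those with $i\le a$ generate a free submodule $N$ of rank $\sum_{i\le a}(r-2i)g_i(P)$.

For a facet $F$, let $\cL_F^{\le a}\subset\cL_F$ be the submodule generated by the elements of degree at most $a$. It is free of rank $\sum_{i\le a}g_i(F)$. On the cone over $F$, the function $\ell$ agrees with an element of $A$. Hence restriction maps $N$ into $\cL_F^{\le a}$.

A section of $\cL$ is determined by its restrictions to the maximal cones. So $N$ embeds in $\bigoplus_F\cL_F^{\le a}$, and therefore
\begin{equation}\label{low}
\sum_{i\le a}(r-2i)\,g_i(P)\le\sum_{F\ \mathrm{facet}}\ \sum_{i\le a}g_i(F).
\end{equation}
When summed over all $i$, both sides equal $h_P(1)$. Subtracting \eqref{low} from this equality shows that the right side of \eqref{b1f} is nonnegative.
\end{proof}

\begin{rem}
For $P$ simplicial and $a=1$, \eqref{low} is Barnette's lower bound \cite{Ba} on the number of facets. Extensions of the lower bound theorem to arbitrary polytopes, with correction terms from the non-simplicial faces, go back to Kalai \cite{Ka}.
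\end{rem}

\section{Applications to $Z$-polynomials}\label{sec5}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $a\ge s(P)$ and $b\ge1$. Then $g_i(F)=0$ for all proper faces $F$ and all $i\ge a+1$. By Lemma \ref{van}, only $F=P$ contributes to \eqref{resf}, so Lemma \ref{top} gives \eqref{closed}. All terms of \eqref{closed} are nonnegative.

For $b=0$ we have $g_{a,0}(P)=g_a(P)\ge0$, and for $b=1$ we have Proposition \ref{dom}. Thus $g_{a,b}(P)\ge0$ whenever $a\ge s(P)$ or $b\le1$. Applying this to $P^\circ$ and using Theorem \ref{t1}(3), we also get $g_{a,b}(P)\ge0$ whenever $b\ge s(P^\circ)$ or $a\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
If $s(P)\le2$ or $s(P^\circ)\le2$, the box \eqref{box} is empty, so $\Gamma_P$ has nonnegative coefficients. By Theorem \ref{t1}(3), this property passes to joins. For $k\ge1$, parts (1) and (2) of the same theorem then give
$$\gamma_k(P)\ge g_{k,0}(P)+g_{0,k}(P)=g_k(P)+g_k(P^\circ),$$
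while $\gamma_0(P)=1$.
\end{proof}

\begin{example}[Low dimensions]
By Lemma \ref{van}, $\Gamma_P$ has total degree less than $r/2$ for $P\neq\emptyset$. So Theorem \ref{t1}(1) gives $\Gamma_P=1+(n-3)(\alpha+\beta)$ for an $n$-gon. For a $4$-polytope with $f_0$ vertices and $f_3$ facets, we get from Example \ref{even} that
$$\Gamma_P=1+(f_0-5)\,\alpha+(f_3-5)\,\beta+g_2(P)\,(\alpha^2+\alpha\beta+\beta^2).$$ \qed
\end{example}

\begin{example}[Polytopes without an antiprism]
Let $Q$ be any polytope of dimension at most $5$, placed in a hyperplane of $\bR^d$. Let $P$ be the convex hull of $Q$ and of at least $d$ further points, chosen generically on one side of the hyperplane.

Every proper face of $P$ is an iterated pyramid over a possibly empty face of $Q$. Taking a pyramid does not change the $g$-polynomial, so $s(P)\le2$. Hence $Z_P$ is $\gamma$-positive.

Since $Q$ is a face of $P$, the abstract antiprism of $Q$ is an interval in that of $P$. So if $Q$ is Dobbins' polytope \cite{D}, then the antiprism of $P$ is not polytopal. \qed
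\end{example}

We end with the statement that would complete the argument. By Theorem \ref{t1}(2), it implies that every $Z_P$ is $\gamma$-positive.

\begin{conj}
For every polytope $P$, the coefficients $g_{a,b}(P)$ are nonnegative also inside the box \eqref{box}.
\end{conj}

\end{document}
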